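\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{booktabs}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ex}{\mathop{\mathbf{E}}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{Greedy Persuasion with No Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit private Bayesian persuasion with many receivers, binary actions, no externalities, and many states of nature. Dughmi and Xu showed that a sender with a monotone submodular objective can secure $(1-1/e)\OPT-\epsilon$ in polynomial time. We give an elementary proof of this theorem, with no additive loss. The scheme repeats one step $n$ times, where $n$ is the number of receivers: draw a receiver at random and solve a fractional knapsack problem for him. The analysis takes half a page and uses only linearity of expectation and the basic inequality for submodular functions.

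We add two short results. First, the same guarantee is achieved by an explicitly listed scheme of small support, computed deterministically. Second, we reprove Dughmi and Xu's equivalence between optimal signaling and maximizing the objective plus an additive function, replacing the harder direction with a direct reduction which avoids the ellipsoid method.
\end{abstract}

\section{Introduction}

A party who knows more than others can steer their decisions by choosing what to tell them. In the \emph{Bayesian persuasion} model of \citet{KG}, this party is the \emph{sender}: she commits to a randomized map from states of nature to signals, and a \emph{receiver} best-responds to the signal he sees. With $n$ receivers she must also decide how to correlate their signals. Even for binary actions this is a choice among distributions over $2^n$ outcomes, and it is here that the problem becomes algorithmic.

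\subsection*{The Model and the Main Theorem}

We work in the model of \citet{AB}. Each receiver gets a private signal, picks action $0$ or $1$, and is unaffected by what the others pick. The sender's utility is a monotone function of the set of receivers who pick $1$. Suppose this function is submodular. For two states of nature, \citet{BB} gave a $(1-\frac1e-\epsilon)$-approximation and showed that any constant better than $1-\frac1e$ is NP-hard to achieve. \citet[Theorem 4.1]{DX} then handled any number of states:
\begin{quote}
\emph{For every $\epsilon>0$, the sender can implement a private scheme of value at least $(1-\frac1e)\OPT-\epsilon$, in time polynomial in $n$, the number of states, and $1/\epsilon$.}
\end{quote}
We regard this as the main theorem of \cite{DX}, and our purpose is to prove it simply.

\subsection*{Context: Earlier Proofs and Greedy Allocation}

The proof in \cite{DX} has two stages. The first shows that some nearly optimal scheme is, in each state, uniform over a multiset of polynomial size. It perturbs an optimal scheme twice, samples from the result, and applies tail bounds. The second stage searches over such schemes with the continuous greedy process of \citet{CCPV}, using sampled estimates of the multilinear extension. \citet{CMG} take the same route in a model where receivers report types. A different route, due to \citet{CMCG} and also covering receivers with types, runs the ellipsoid method on a dual program with an approximate separation oracle.

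One could skip the first stage of \cite{DX} by reopening the analysis of continuous greedy and comparing it directly with the optimal correlated scheme. Discretization and gradient estimates would remain, and so would their errors. The recent Poisson process of \citet{GKSS} removes discretization for matroid constraints, but it still uses gradients of the multilinear extension and loses a factor $1-\epsilon$.

The closest relative of our argument comes from online allocation. \citet[Section 4]{KPV}, extending \citet{DJSW}, showed that greedy is $(1-\frac1e)$-competitive for submodular welfare when items arrive i.i.d. Our one-round estimate is their argument with a knapsack in place of a single item. It descends from the analysis of \citet{NWF}, and resembles that of the random greedy algorithm of \citet{BFNS}. The dictionary between the two problems, with receivers as items and states as bidders, already appears in a hardness proof in \cite[Proposition 5.4]{DX}.

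\subsection*{Our Results and Techniques}

In Section~\ref{sec:submodular} we prove the main theorem with $\epsilon=0$, using $O(n|\Theta|)$ evaluations of the objective, where $\Theta$ is the set of states. The observation we contribute is that the sender can \emph{simulate} i.i.d.\ arrivals. Persuasiveness gives each receiver a budget, and this budget must be respected only in expectation. So the sender draws $n$ receivers with replacement, and spends a receiver's entire budget every time he is drawn. Some are drawn twice and some never, but each is drawn once on average, and that suffices. The proof uses no sparsification, multilinear extension, tail bound or duality, and it invokes no outside theorem.

In Section~\ref{sec:explicit} we show that a scheme with the same guarantee can be written down deterministically, using the extreme-point technique of \citet{BF}. To our knowledge, the additive loss had not previously been removed for many states. This section is not needed for the main theorem.

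In Section~\ref{sec:equivalence} we treat the other general algorithmic result of \cite{DX}, their Theorem 3.1: optimal signaling is polynomial-time equivalent to maximizing the objective plus an additive function. One direction is a short duality argument, which we keep. The other is proved in \cite{DX} by a chain of five reductions passing through the equivalence of separation and optimization. We replace the chain with an explicit persuasion instance, solved at most $n+1$ times. We do not revisit the results of \cite{DX} on oblivious or public schemes.

\section{Preliminaries}

\subsection{Basic Setup}

A state $\theta$ is drawn from a prior $\lambda$ with finite support $\Theta$. In state $\theta$, receiver $i\in[n]$ gains $u_i(\theta)\in\mathbb{R}$ by taking action $1$ rather than action $0$, and he breaks ties toward action $1$. If $S$ is the set of receivers taking action $1$, the sender gets $f_\theta(S)$, where $f_\theta:2^{[n]}\to[0,1]$ is monotone non-decreasing. We write $\OPT$ for her best expected utility over all private signaling schemes.

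\subsection{Private Schemes and Budgets}

A \emph{direct} scheme $\varphi$ recommends action $1$ to a random set $\varphi(\theta)\subseteq[n]$ in state $\theta$, and each receiver sees only his own recommendation. The scheme is \emph{persuasive} if every recommendation is a best response. Let $\varphi(\theta,S)=\Pr[\varphi(\theta)=S]$ and $x_{\theta,i}=\Pr[i\in\varphi(\theta)]$, and let $\Val(\varphi)=\sum_\theta\lambda(\theta)\Ex f_\theta(\varphi(\theta))$. Receiver $i$ follows a recommendation of action $1$ exactly when
\begin{equation}\label{eq:persuasive}
\sum_{\theta}\lambda(\theta)\,x_{\theta,i}\,u_i(\theta)\ \ge\ 0 .
\end{equation}
As usual, $\OPT$ is the maximum of $\Val(\varphi)$ over direct schemes satisfying \eqref{eq:persuasive} for all $i$. Indeed, in any scheme the set of receivers who take action $1$ defines a direct scheme of the same value, and summing over the signals on which $i$ takes action $1$ gives \eqref{eq:persuasive}. Conversely, a direct scheme satisfying \eqref{eq:persuasive} earns at least $\Val(\varphi)$ by monotonicity.

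Let $I_\theta^+=\{i:u_i(\theta)\ge0\}$, and define \emph{costs} and \emph{budgets} by
\[
c_i(\theta)=\lambda(\theta)\max\{-u_i(\theta),0\},
\qquad
b_i=\sum_\theta\lambda(\theta)\max\{u_i(\theta),0\}.
\]
The left side of \eqref{eq:persuasive} is at most $b_i-\sum_\theta c_i(\theta)x_{\theta,i}$, with equality if $\varphi(\theta)$ always contains $I_\theta^+$. So \eqref{eq:persuasive} implies the \emph{budget constraint}
\begin{equation}\label{eq:budget}
\sum_\theta c_i(\theta)\,x_{\theta,i}\ \le\ b_i .
\end{equation}
Conversely, \emph{if $\varphi(\theta)$ always contains $I_\theta^+$ and \eqref{eq:budget} holds for all $i$, then $\varphi$ is persuasive}: \eqref{eq:persuasive} holds, and action $0$ is recommended only in states where it is strictly better.

\subsection{Input Model}

As in \cite{DX}, we are given $\lambda$ and the $u_i(\theta)$, and can evaluate each $f_\theta(S)$. All these numbers are rationals of polynomial length. An algorithm \emph{implements} $\varphi$ if, given $\theta$, it samples $\varphi(\theta)$. It \emph{computes} $\varphi$ if it lists the non-zero probabilities $\varphi(\theta,S)$.

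\subsection{Submodularity}

Write $S+i=S\cup\{i\}$ and $f(i\mid S)=f(S+i)-f(S)$. A set function is \emph{submodular} if $f(i\mid S)\ge f(i\mid S')$ whenever $S\subseteq S'$ and $i\notin S'$. If $f$ is monotone and submodular, then adding the elements of $T$ to $S$ one at a time gives
\begin{equation}\label{eq:submodular}
\sum_{i\in T}f(i\mid S)\ \ge\ f(S\cup T)-f(S)\ \ge\ f(T)-f(S).
\end{equation}

\section{A Greedy Scheme for Submodular Objectives}\label{sec:submodular}

In this section we prove the main theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Suppose every $f_\theta$ is monotone submodular. Algorithm~\ref{alg:greedy} implements a persuasive private scheme with expected sender utility at least
\[
\Big(1-\big(1-\tfrac1n\big)^n\Big)\OPT\ \ge\ \big(1-\tfrac1e\big)\OPT .
\]
It runs in polynomial time and makes $O(n|\Theta|)$ evaluations of the objectives.
\end{theorem}

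The algorithm grows a tuple $\bS=(S_\theta)_{\theta\in\Theta}$, with one set for every state, and looks at the realized state only in its last line. The scheme $\varphi$ it implements is therefore given by letting $\varphi(\theta)$ be the final set $S_\theta$. As in any private scheme, the receivers do not see the sender's random choices.

\begin{algorithm}[ht]
\caption{Greedy Private Signaling}\label{alg:greedy}
\begin{algorithmic}[1]
\REQUIRE A persuasion instance and the realized state $\hat\theta$
\ENSURE The set of receivers who are recommended action $1$
\STATE Set $S_\theta=I_\theta^+$ for every $\theta\in\Theta$.
\FOR{$n$ rounds}
\STATE Draw $i\in[n]$ uniformly at random, independently of earlier rounds.
\STATE Find $y\in[0,1]^\Theta$ maximizing $\sum_\theta\lambda(\theta)\,y_\theta\,f_\theta(i\mid S_\theta)$ subject to $\sum_\theta c_i(\theta)\,y_\theta\le b_i$.\label{line:knapsack}
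\STATE For every $\theta$, add $i$ to $S_\theta$ with probability $y_\theta$.
\ENDFOR
\STATE Return $S_{\hat\theta}$.
\end{algorithmic}
\end{algorithm}

Define the value of a tuple, and its cost to receiver $i$, by
\[
V(\bS)=\sum_\theta\lambda(\theta)f_\theta(S_\theta),
\qquad
C_i(\bS)=\sum_{\theta:\,i\in S_\theta}c_i(\theta).
\]
On average, one round uses at most a $\frac1n$ fraction of each budget and closes at least a $\frac1n$ fraction of the gap to $\OPT$. We state this as a lemma, and prove it after deducing the theorem.

\begin{lemma}\label{lem:round}
Fix any tuple $\bS$, and let $\bS'$ be the result of applying one round to it. Then
\begin{enumerate}
\item[(a)] $\Ex C_i(\bS')\le C_i(\bS)+b_i/n$ for every receiver $i$;
\item[(b)] $\OPT-\Ex V(\bS')\le(1-\frac1n)\big(\OPT-V(\bS)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initial tuple has $C_i=0$ for all $i$, and $V\ge0$. Applying the lemma in each of the $n$ rounds, conditionally on the past, we find that the final tuple satisfies
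\[
\Ex C_i(\bS)\le b_i
\qquad\text{and}\qquad
\OPT-\Ex V(\bS)\le\big(1-\tfrac1n\big)^n\OPT .
\]
The first inequality is the budget constraint \eqref{eq:budget} for $\varphi$. Since $S_\theta\supseteq I_\theta^+$, the scheme is persuasive. The second is the claimed guarantee, since $\Ex V(\bS)=\Val(\varphi)$. Finally, line~\ref{line:knapsack} is a fractional knapsack problem, solved by evaluating the objectives $2|\Theta|$ times and sorting the states by gain per unit cost.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:round}}

(a) The cost $C_i$ changes only if $i$ is drawn, which has probability $\frac1n$. In that case its expected increase is at most $\sum_\theta c_i(\theta)y_\theta\le b_i$.

\medskip\noindent
(b) Let $\varphi^*$ be an optimal direct scheme, with marginals $x^*_{\theta,i}$. If $i$ is drawn, the expected increase in $V$ is the optimal value of the knapsack problem in line~\ref{line:knapsack}. By \eqref{eq:budget}, the vector $(x^*_{\theta,i})_{\theta\in\Theta}$ is feasible for that problem. Averaging over $i$ and then using \eqref{eq:submodular},
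\begin{align*}
\Ex V(\bS')-V(\bS)
&\ \ge\ \frac1n\sum_{i}\sum_\theta\lambda(\theta)\,x^*_{\theta,i}\,f_\theta(i\mid S_\theta)
\ =\ \frac1n\sum_\theta\lambda(\theta)\Ex\sum_{i\in\varphi^*(\theta)}f_\theta(i\mid S_\theta)\\
&\ \ge\ \frac1n\sum_\theta\lambda(\theta)\Big(\Ex f_\theta(\varphi^*(\theta))-f_\theta(S_\theta)\Big)
\ =\ \frac{\OPT-V(\bS)}{n}.
\end{align*}
Rearranging gives (b). \qed

\section{An Explicit Scheme of Small Support}\label{sec:explicit}

Theorem~\ref{thm:main} implements a scheme, which is what the theorem of \cite{DX} asks for. We can also compute one. Following \citet{BF}, we store the distribution of the algorithm explicitly, and keep its support small by moving to a vertex after each round. We use the fact that an optimal vertex of a feasible, bounded, explicitly given rational linear program can be found in polynomial time \cite{GLS}.

\begin{theorem}\label{thm:explicit}
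Suppose every $f_\theta$ is monotone submodular. A deterministic polynomial-time algorithm computes a persuasive scheme of value at least $(1-(1-\frac1n)^n)\OPT$, with at most $n+|\Theta|$ non-zero probabilities.
\end{theorem}

\begin{proof}
Let $\varphi_0$ recommend $I_\theta^+$ in state $\theta$. For $t=1,\dots,n$, let $A_t$ consist of the pairs $(\theta,S)$ and $(\theta,S+i)$ with $\varphi_{t-1}(\theta,S)>0$ and $i\in[n]$. Let $\varphi_t$ be an optimal vertex of the following program, whose variables are indexed by $A_t$.
\begin{equation}\label{lp:round}
\begin{array}{lll}
\text{maximize} & \sum_{(\theta,S)\in A_t}\lambda(\theta)\,\varphi(\theta,S)\,f_\theta(S) &\\[3pt]
\text{subject to} & \sum_{(\theta,S)\in A_t:\,i\in S}c_i(\theta)\,\varphi(\theta,S)\le t\,b_i/n, & \text{for } i\in[n],\\[3pt]
& \sum_{S:\,(\theta,S)\in A_t}\varphi(\theta,S)=1, & \text{for }\theta\in\Theta,\\[3pt]
& \varphi(\theta,S)\ge0, & \text{for }(\theta,S)\in A_t .
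\end{array}
\end{equation}
Draw each $S_\theta$ independently from $\varphi_{t-1}(\theta)$, and apply one round of Algorithm~\ref{alg:greedy}. The resulting scheme is supported on $A_t$. By induction and Lemma~\ref{lem:round}(a), it is feasible for LP~\eqref{lp:round}. Its value is at most $\Val(\varphi_t)$, so Lemma~\ref{lem:round}(b) gives
\[
\OPT-\Val(\varphi_t)\le\big(1-\tfrac1n\big)\big(\OPT-\Val(\varphi_{t-1})\big).
\]
Thus $\varphi_n$ has the claimed value. It satisfies \eqref{eq:budget} and recommends only supersets of $I_\theta^+$, so it is persuasive.

LP~\eqref{lp:round} has $n+|\Theta|$ constraints besides non-negativity, so a vertex has at most $n+|\Theta|$ non-zero coordinates. Hence $|A_t|\le(n+1)(n+|\Theta|)$ for all $t$. The program depends on $\varphi_{t-1}$ only through its support, so the lengths of the numbers do not grow from round to round.
\end{proof}

\section{A Direct Reduction from Objective Maximization to Private Signaling}\label{sec:equivalence}

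We now drop submodularity. Let $\F$ be a collection of monotone set functions, normalized to take values in $[0,1]$, and let $\I(\F)$ be the class of instances with every $f_\theta$ in $\F$. For a vector $w$, write $w(S)=\sum_{i\in S}w_i$.

\begin{theorem}[{\cite[Theorem 3.1]{DX}}]\label{thm:equivalence}
Optimal private schemes for $\I(\F)$ can be computed in polynomial time if and only if $f(S)+w(S)$ can be maximized in polynomial time for all $f\in\F$ and all weight vectors $w$.
\end{theorem}

To reduce maximization to signaling, we want the sender to face a price for each receiver. We can arrange this whenever we know a set to which that receiver adds value: an extra state then lets the sender convert his budget into utility at a fixed rate. The next lemma makes this precise, and is proved at the end of the section.

\begin{lemma}\label{lem:prices}
Let $f\in\F$ and $K\subseteq[n]$. Let $p_i>0$ for $i\in K$ and $p_i=0$ otherwise. Suppose that for each $i\in K$ we are given a set $T_i$ with $f(i\mid T_i)>0$. Then we can construct in polynomial time an instance in $\I(\F)$, with a state $\theta_-$ in which every optimal direct scheme recommends only maximizers of $f(S)-p(S)$.
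\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Suppose we can compute optimal schemes, and let $f$ and $w$ be given. Put $P=\{i:w_i\ge0\}$. We maintain a set $K\subseteq[n]\setminus P$, initially empty, together with sets $T_i$ as in the lemma. Let $p_i=-w_i$ on $K$ and $p_i=0$ elsewhere. Use the lemma to find a maximizer $S$ of $f-p$. By monotonicity we may enlarge $S$ to contain $P$. Let $A=S\cap(P\cup K)$.

If $f(A)=f(S)$, then $A$ maximizes $f+w$, because every set $T$ satisfies
\[
f(T)+w(T)\ \le\ f(T)-p(T)+w(P)\ \le\ f(S)-p(S)+w(P)\ =\ f(A)+w(A).
\]
Otherwise, delete the elements of $S\setminus A$ from $S$ one at a time. Some deletion lowers $f$, which exhibits an $i\notin P\cup K$ and a set $T_i$ with $f(i\mid T_i)>0$. Add $i$ to $K$ and repeat. We finish after computing at most $n+1$ optimal schemes.

The other direction is as in \cite{DX}. Maximizing $\Val(\varphi)$ subject to \eqref{eq:persuasive} is a linear program in the variables $\varphi(\theta,S)$. Its dual minimizes $\sum_\theta z_\theta$ over $z\in\mathbb{R}^\Theta$ and $\alpha\in\mathbb{R}^n_+$, subject to
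\[
z_\theta\ \ge\ \lambda(\theta)\Big(f_\theta(S)+\sum_{i\in S}\alpha_iu_i(\theta)\Big)
\qquad\text{for all }\theta\in\Theta,\ S\subseteq[n].
\]
Separation amounts to maximizing $f_\theta$ plus an additive function, once for each $\theta$. For a linear program with a finite optimum, inequalities of polynomial length, and a polynomial-time separation oracle, the ellipsoid method finds in polynomial time an optimal solution of its dual, supported on inequalities returned by the oracle \cite[Section 6.5]{GLS}. This yields an optimal $\varphi$. Adding $I_\theta^+$ to each set recommended in state $\theta$ makes it persuasive without lowering its value.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:prices}}

Let $\delta_i=f(i\mid T_i)$, and note that $i\notin T_i$. The sender's utility is $f$ in every state. The states are $\theta_-$, $\theta_+$, and $\theta_i$ for $i\in K$, with prior proportional to the weights below. The last column is used only in the analysis; in it, $S^*$ is a fixed maximizer of $f-p$.

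\begin{center}
\begin{tabular}{llll}
\toprule
State $\theta$ & Weight & Utility $u_j(\theta)$ & Set $R_\theta$\\
\midrule
$\theta_-$ & $1$ & $-p_j$ & $S^*$\\
$\theta_+$ & $1$ & $p_j$ & $[n]$\\
$\theta_i$ & $p_i/\delta_i$ & $-\delta_i$ if $j=i$;\ \ $0$ if $j\in T_i$;\ \ $-1$ otherwise & $T_i$ if $i\in S^*$;\ \ $T_i+i$ otherwise\\
\bottomrule
\end{tabular}
\end{center}

Let $g_\theta(S)=f(S)+\sum_{j\in S}u_j(\theta)$. If $\varphi$ satisfies the $n$ constraints \eqref{eq:persuasive}, then adding their left sides to $\Val(\varphi)$ gives
\begin{equation}\label{eq:bound}
\Val(\varphi)\ \le\ \sum_\theta\lambda(\theta)\Ex g_\theta(\varphi(\theta))\ \le\ \sum_\theta\lambda(\theta)\max_S g_\theta(S).
\end{equation}
We check that the scheme recommending $R_\theta$ in state $\theta$ is feasible and makes both inequalities tight.

First, it satisfies every constraint \eqref{eq:persuasive} with equality. In units of weight, a receiver $j\in K$ gains $p_j$ in state $\theta_+$ and loses $p_j$ exactly once: in $\theta_-$ if $j\in S^*$, and in $\theta_j$ otherwise. All other terms, for all receivers, are zero.

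Second, $R_\theta$ maximizes $g_\theta$. This holds for $\theta_-$ by the choice of $S^*$, and for $\theta_+$ by monotonicity. In state $\theta_i$, both $T_i$ and $T_i+i$ have $g_{\theta_i}$-value $f(T_i)$. No subset of $T_i+i$ does better, by monotonicity, and any other set has value at most $1-1=0$.

Hence $\OPT$ equals the right side of \eqref{eq:bound}. Every optimal scheme therefore makes \eqref{eq:bound} tight, and so in state $\theta_-$ it recommends only maximizers of $g_{\theta_-}=f-p$. \qed

\end{document}
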